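\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{observation}[equation]{Observation}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\df}{def}

\title{The genus distribution of a large graph with many chorded cycles is unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus distribution of a graph counts its 2-cell embeddings in each orientable surface. Equivalently, it gives the law of the number of faces in a random embedding. In 1989, Gross, Robbins and Tucker \cite{GRT} conjectured that this distribution is always log-concave. Mohar \cite{Mohar} disproved their conjecture, leaving open whether it is always unimodal. We prove unimodality, together with a local limit theorem, for every connected graph of large cycle rank $\beta$ that contains $\Omega(\beta)$ disjoint chorded cycles. In particular, unimodality holds for all but finitely many connected simple planar graphs whose degrees lie between $3$ and any fixed bound, and likewise in every proper minor-closed class. Log-concavity fails for infinitely many of these graphs.
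\end{abstract}

\section{Introduction}

Graphs may have loops and multiple edges unless they are called simple. An \emph{embedding} of a connected graph $G$ is a 2-cell embedding in a closed oriented surface. We identify it with its \emph{rotation system}, which prescribes at each vertex $v$ a cyclic permutation $\rho_v$ of the darts (half-edges) at $v$; see \cite{MT}. If $G$ has $n$ vertices and $m$ edges, its \emph{cycle rank} is $\beta=m-n+1$. The genus $\gamma$ and the number of faces $F$ of an embedding satisfy $F=\beta+1-2\gamma$. Write $g_k$ for the number of embeddings of genus $k$. The sequence $g_0,g_1,\dots$ is the \emph{genus distribution} of $G$, introduced by Gross and Furst \cite{GF}. After normalisation it is the law of $\gamma$ when the rotations are independent and uniformly random.

There are good general bounds on the mean of this law. For simple graphs, Stahl \cite{StahlBound} proved that $\E[F]=O(n\log n)$, and Campion Loth and Mohar \cite{CM} improved this to $\E[F]<\frac{\pi^2}{6}n$. The linear order is attained by graphs of bounded degree with linearly many short cycles \cite{multistars}, while complete graphs have $\E[F]=\Theta(\log n)$ \cite{SODA}.

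The shape of the law is less well understood. Gross, Robbins and Tucker \cite{GRT} conjectured that $g_k^2\ge g_{k-1}g_{k+1}$ for every graph and every $k$. This was confirmed for bouquets, ladders and many other explicit families, by means of formulas or recurrences for the numbers $g_k$; see \cite{FGS,GMTW,GRT}. For chains built from copies of a fixed graph, such recurrences go back to Stahl \cite{StahlLinear}, and Zhang, Peng and Chen \cite{ZPC} used them to prove asymptotic normality. Ulrigg \cite{Ulrigg} has computed the distribution for all connected cubic graphs with at most $22$ vertices. In 2024, Mohar \cite{Mohar} found counterexamples to log-concavity. The main consequence of the conjecture survives these examples.

\begin{conjecture}[cf.\ \cite{GRT,Mohar}]\label{conj}
The genus distribution of every connected graph is unimodal.
\end{conjecture}

We begin with an example showing that log-concavity is unavailable even for simple cubic planar graphs. A \emph{diamond} is a copy of $K_4$ with one edge removed. Join two vertices by three strings, each made of $t$ diamonds linked in series by edges at their vertices of degree two. Each diamond has $16$ choices of rotations, of three types. For $2$ choices it contains two faces, and a facial walk entering at one end leaves at the other. For $8$ choices it contains no face, and again lets walks through. For the other $6$ choices it contains one face and is \emph{blocking}: it sends walks back the way they came.

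Two consecutive blocking diamonds on a string enclose one more face. Hence a string with $j$ diamonds of the second type either acts as an edge and contains $2(t-j)$ faces, or is blocked, acts as a deleted edge, and contains $2(t-j)-1$ faces. Let $J$ be the total number of diamonds of the second type. By Euler's formula, if no string is blocked then $\gamma$ is $J$ or $J+1$, each for two of the four choices of rotations at the two branch vertices. If one string is blocked then $\gamma=J+1$, and otherwise $\gamma=J+2$. For $t\ge3$ this gives
$$
 g_0=2\cdot 8^t,\qquad g_1=12\cdot 32^t+(24t-10)8^t\le 13\cdot 32^t,\qquad g_2\ge 4(8^t-2^t)^3,
$$
so $g_1^2<g_0g_2$. The graph with $t=3$ has $38$ vertices.

Our main result proves Conjecture \ref{conj}, with finitely many exceptions, for connected simple cubic planar graphs and for much wider classes.

\begin{theorem}\label{thm:classes}
Fix integers $\Delta$ and $h$, and a surface $\Sigma$. In each of the following classes of connected simple graphs, all but finitely many members have a unimodal genus distribution:
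\begin{enumerate}
\item[(a)] graphs with no $K_h$ minor and all degrees between $3$ and $\Delta$;
\item[(b)] graphs of minimum degree at least $5$ that can be drawn in $\Sigma$ without crossings;
\item[(c)] graphs of maximum degree at most $\Delta$ that triangulate some surface, or that are Cartesian products of two graphs with at least two vertices each.
\end{enumerate}
\end{theorem}

All three cases follow from one statement, which assumes nothing about degrees or global structure. A \emph{twin cycle} is a union of two cycles whose intersection is a single vertex, or a single edge with its two ends. For example, a cycle together with a chord is a twin cycle.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\beta_0$ with the following property. If a connected graph has cycle rank $\beta\ge\beta_0$ and contains at least $\varepsilon\beta$ vertex-disjoint twin cycles, then its genus distribution is unimodal. More precisely, between the minimum and the maximum genus it increases strictly, attains its largest value at one index or at two consecutive indices, and then decreases strictly.
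\end{theorem}

We also show, in Theorem \ref{thm:local}, that the genus of such a graph has variance $\Theta(\beta)$ and satisfies a Gaussian local limit theorem, with enough precision to give log-concavity near the mean. This concerns only $O(\sqrt\beta)$ of the $\Theta(\beta)$ nonzero terms. For the others, we show that a local maximum in a tail would force a long run of terms of comparable size next to it. An entropy inequality shows that the tails decay too quickly to contain such a run.

Several ingredients have precedents in probability. The martingale in Lemma \ref{lem:long} adapts the cluster exploration of Aizenman, Kesten and Newman \cite{AKN}. Deriving a local limit theorem from a binomial component is a known method \cite{McDonald,PP}. The double counting in Lemma \ref{lem:pattern} is in the spirit of Kesten's pattern theorem \cite{Kesten}.

We do not prove Conjecture \ref{conj} in full. Our argument gives no explicit value of $\beta_0$, and it does not apply to graphs with $\E[F]=o(\beta)$, such as dense graphs or cubic graphs of growing girth.

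\section{The genus of a random embedding}

Faces are the cycles of the permutation $\rho\lambda$, where $\rho=\prod_v\rho_v$ and $\lambda$ exchanges the two darts of each edge. A \emph{corner} is a pair $(x,\rho x)$; it belongs to the face containing the dart $\rho x$. A \emph{move} takes one dart out of its rotation and reinserts it elsewhere in that rotation. This multiplies $\rho\lambda$ by a $3$-cycle, and so changes $F$ by at most two. We may generate a random embedding by labelling the $2m$ darts with independent uniform points of a circle, and reading off the cyclic order at each vertex.

\begin{observation}\label{obs}
A move changes the genus by at most one. In particular, so does changing the label of one dart.
\end{observation}

Fix $\varepsilon>0$ and a graph $G$ as in Theorem \ref{thm:main}. Deleting vertices of degree one and suppressing vertices of degree two preserves $\beta$, the law of $\gamma$, and the disjoint twin cycles. We may therefore assume that every degree $d_v$ is at least three, so that $m/3\le\beta\le m$. Constants below may depend on $\varepsilon$, and $m$ is assumed to be large.

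Put $s=\lceil 12/\varepsilon\rceil$. We have at least $\varepsilon m/3$ disjoint twin cycles, and for at most $2m/s\le\varepsilon m/6$ of them the degrees in $G$ of their vertices sum to more than $s$. Let $W_1,\dots,W_K$ be the vertex sets of the others, so $K\ge\varepsilon m/6$. A \emph{state} of $W_i$ is a choice of rotations at its vertices. There are at most $M=s!$ states, and any two are at most $s$ moves apart.

\begin{lemma}\label{lem:switch}
Each $W_i$ has two states, called \emph{low} and \emph{high}, such that replacing the low state by the high state increases the genus by exactly one, whatever the rotations outside $W_i$ are.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the two cycles. Orient them so that a common edge, if there is one, is traversed in opposite directions. Requiring both to be faces prescribes one corner at each vertex lying on just one of them. At a common vertex it prescribes either $\rho x=y$ and $\rho y=z$ for three distinct darts, or $\rho x=y$ and $\rho x'=y'$ for four distinct darts. In each case the prescription extends to a cyclic permutation. Fix such extensions as the low state.

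Let $v$ be a common vertex. The faces $C$ and $C'$ occupy one corner each at $v$. Choose a third corner at $v$; it necessarily belongs to a third face. Write the three corners as $(x,\rho x)$, $(y,\rho y)$, $(z,\rho z)$, where $x,y,z$ occur in this cyclic order. Define the high state by changing three values:
$$
 \rho' x=\rho y,\qquad \rho' y=\rho z,\qquad \rho' z=\rho x.
$$
This exchanges two consecutive blocks of the rotation at $v$, so the result is again cyclic. It multiplies $\rho\lambda$ by a $3$-cycle whose elements lie in three different faces. These faces merge into one, and $F$ decreases by two.
\end{proof}

Let $A$ and $B$ be the numbers of sets $W_i$ that are low and high, respectively. Put two embeddings in the same \emph{class} if one is obtained from the other by exchanging low and high states. The sum $A+B$ is constant on each class, and by Lemma \ref{lem:switch} so is $\gamma-B$. Given the class, $B$ is binomial with parameters $A+B$ and $\frac12$.

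The states of the sets $W_i$ are independent, and each state has probability at least $1/M$. Set $\kappa=\varepsilon/(12M)$, so that $K/M\ge2\kappa m$. Chernoff's inequality gives
\begin{equation}\label{eq:chernoff}
 \Prob[\min(A,B)<\kappa m]\le 2e^{-\kappa m/4}.
\end{equation}
Let $\mu$ and $\sigma^2$ be the mean and variance of $\gamma$. Conditioning on the class shows that $\sigma^2\ge\frac14\E[A+B]$. Observation \ref{obs} and the Efron--Stein inequality bound $\sigma^2$ from above, and we obtain
\begin{equation}\label{eq:variance}
 \kappa m\le\sigma^2\le m.
\end{equation}
Finally, for $|\theta|\le\pi$ we have $1-\cos(\theta/2)\ge\theta^2/\pi^2$, and hence
\begin{equation}\label{eq:fourier}
 \bigl|\E[e^{i\theta\gamma}]\bigr|\le\E\bigl[\cos(\theta/2)^{A+B}\bigr]
 \le\Bigl(1-\frac{2\theta^2}{M\pi^2}\Bigr)^{K}\le e^{-4\kappa m\theta^2/\pi^2}.
\end{equation}

\bigskip
\noindent{\bf The centre of the distribution.}
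Short faces through vertices of small degree are determined locally. The next two lemmas, which hold for every connected graph, show that the remaining faces contribute little to the variance. The first uses the exposure argument of Stahl \cite{StahlBound}. Let $H_d=1+\frac12+\dots+\frac1d$ and $\psi(d)=(2+H_d)^2$. Note that $\psi(d)\le9d$ and $\psi(d)=o(d)$.

\begin{lemma}\label{lem:vertex}
The number $N_v$ of faces passing through a vertex $v$ satisfies $\E[N_v^2]\le\psi(d_v)$.
\end{lemma}

\begin{proof}
Fix the other rotations, put $d=d_v$, and reveal the values of $\rho_v$ one at a time. When $j\le d-2$ values are known, they arrange the darts at $v$ into $d-j$ paths. The next value $\rho_v x$ is uniform among the first darts of the $d-j-1$ paths not containing $x$. Revealing it completes at most one face, and does so only if $\rho_v x$ is the dart that begins the partial facial walk ending at $x$. Thus $N_v-1$ is stochastically dominated by a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1{d-1}$. It follows that $\E[N_v^2]\le(1+H_d)^2+H_d\le\psi(d)$.
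\end{proof}

\begin{lemma}\label{lem:long}
For every $\delta>0$ there are $L$ and $D$, depending only on $\delta$, with the following property. If $U$ is the number of faces that have length more than $L$ or pass through a vertex of degree more than $D$, then $\Var U\le\delta m$.
\end{lemma}

\begin{proof}
Let $\tau(y)=\sup_{d>y}\psi(d)/d$. Then $\tau(y)\to0$ as $y\to\infty$, and the sum of $\psi(d_v)$ over the vertices with $d_v>y$ is at most $2m\tau(y)$.

Fix a set $S$ of vertices, and write $\rho_S$ for the rotations on $S$. For $v\notin S$ put
$$
 h_v=h_{v,S}=\E[U\mid\rho_S,\rho_v]-\E[U\mid\rho_S].
$$
Let $U_v$ be the number of faces counted by $U$ that pass through $v$. The difference $U-U_v$ does not depend on $\rho_v$, so we may replace $U$ by $U_v$ in the definition of $h_v$. Therefore
$$
 |h_v|\le d_v,\qquad \E[h_v^2]\le\psi(d_v),\qquad \E[h_v^2]=\E[U_vh_v].
$$
Choose a further threshold $Q$. Vertices of degree more than $Q$ contribute at most $2m\tau(Q)$ to $\sum_{v\notin S}\E[h_v^2]$. Let $V'$ be the set of vertices outside $S$ of degree at most $Q$. For a face $f$, let $h(f)$ be the sum of $h_v$ over the \emph{distinct} vertices $v\in V'$ on $f$. Then
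\begin{equation}\label{eq:facesum}
 \sum_{v\in V'}\E[h_v^2]=\sum_{v\in V'}\E[U_vh_v]=\E\Bigl[\sum_{f\text{ counted by }U}h(f)\Bigr].
\end{equation}
A face in this sum of length at most $L$ has $|h(f)|\le QL$, and it passes through a vertex of degree more than $D$. By Lemma \ref{lem:vertex}, such faces contribute at most $2mQL\tau(D)$.

For the longer faces, fix a dart $x$ and follow its facial walk, repeating it indefinitely. Let $v_1,v_2,\dots$ be the vertices reached, and let $Y^x_t$ be the sum of $h_v$ over the set $V'\cap\{v_1,\dots,v_t\}$. Condition on $\rho_S$, and reveal each other rotation when the walk first arrives at its vertex. On that first arrival at $v\in V'$, the rotation $\rho_v$ is still uniform, so $h_v$ has conditional mean zero. Hence $Y^x_t$ is a martingale with increments of size at most $Q$. Doob's inequality on dyadic intervals gives
$$
 \E\Bigl[\sup_{t>L}\frac{|Y^x_t|}{t}\Bigr]\le\sum_{j\ge0}\frac{2Q\sqrt{2^{j+1}L}}{2^jL}\le\frac{10Q}{\sqrt L}.
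$$
A face $f$ of length $t$ satisfies $h(f)=Y^x_t$ for each of its $t$ darts $x$. Summing over all $2m$ darts, we see that faces longer than $L$ contribute at most $20mQ/\sqrt L$ to \eqref{eq:facesum}. We have shown that, for every $S$,
$$
 \sum_{v\notin S}\E[h_{v,S}^2]\le\delta' m,\qquad\text{where}\quad \delta'=2\tau(Q)+\frac{20Q}{\sqrt L}+2QL\tau(D).
$$
Choosing first $Q$, then $L$, and then $D$, we can make $\delta'$ as small as we wish.

Now reveal the rotations along an ordering of the vertices. By orthogonality of martingale increments, $\Var U=\sum_v\E[h_{v,S(v)}^2]$, where $S(v)$ is the set of vertices preceding $v$. Average this identity over all orderings. The term of the $j$th vertex from the end has average at most $\delta' m/j$. Its average is also at most $\frac1n\sum_v\psi(d_v)\le18m/n$. Bounding it by the geometric mean of these two quantities gives
$$
 \Var U\le\sum_{j=1}^n\frac{m\sqrt{18\delta'}}{\sqrt{jn}}\le2m\sqrt{18\delta'}.
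$$
This is at most $\delta m$ when $\delta'$ is small enough.
\end{proof}

Write $p_k=\Prob[\gamma=k]$, and let $\varphi$ be the standard normal density.

\begin{theorem}\label{thm:local}
Fix $\varepsilon>0$. For graphs as in Theorem \ref{thm:main} we have $\sigma^2=\Theta(\beta)$ and
$$
 \sup_k\Bigl|\sigma p_k-\varphi\Bigl(\frac{k-\mu}{\sigma}\Bigr)\Bigr|\to0\qquad\text{as }\beta\to\infty.
$$
Moreover, for every fixed $R$ and all sufficiently large $\beta$, we have $p_k^2>p_{k-1}p_{k+1}$ whenever $|k-\mu|\le R\sigma$.
\end{theorem}

\begin{proof}
The claim about the variance is \eqref{eq:variance}. Consider any sequence of such graphs with $m\to\infty$. Fix $\delta>0$, and take $L,D,U$ from Lemma \ref{lem:long}. Write $F-U=\sum_x\xi_x$, summing over darts, where $\xi_x$ is zero if the face of $x$ is counted by $U$, and is the reciprocal of the length of that face otherwise. The variable $\xi_x$ depends only on the rotations at vertices reachable from the vertex of $x$ by a walk of length at most $L$ on which all degrees are at most $D$. So these variables have a dependency graph whose degrees are bounded in terms of $L$ and $D$.

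A sum of $N$ uniformly bounded variables with a dependency graph of bounded degree is asymptotically normal if its variance is $\Omega(N)$; see Janson \cite[Theorem 2]{Janson}. Since $\Var F\ge4\kappa m$ and $\Var U\le\delta m$, this applies to $F-U$ whenever $\delta<\kappa$. Letting $\delta\to0$ shows that $(\gamma-\mu)/\sigma$ converges in law to a standard normal variable.

Let $\chi$ be the characteristic function of $(\gamma-\mu)/\sigma$, and put $y=(k-\mu)/\sigma$. Fourier inversion gives
$$
 \sigma p_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-ity}\chi(t)\,dt .
$$
We have $\chi(t)\to e^{-t^2/2}$ for each $t$. By \eqref{eq:variance} and \eqref{eq:fourier}, we also have $|\chi(t)|\le e^{-4\kappa t^2/\pi^2}$ throughout the range of integration. Taking a forward difference in $k$ and multiplying by $\sigma$ multiplies the integrand by $\sigma(e^{-it/\sigma}-1)$, which tends to $-it$ and has modulus at most $|t|$. The same holds for backward differences. Dominated convergence therefore gives, uniformly in $k$,
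\begin{align*}
 \sigma p_k&=\varphi(y)+o(1), & \sigma^2(p_{k+1}-p_k)&=\varphi'(y)+o(1),\\
 \sigma^2(p_k-p_{k-1})&=\varphi'(y)+o(1), & \sigma^3(p_{k+1}-2p_k+p_{k-1})&=\varphi''(y)+o(1).
\end{align*}
Finally,
\begin{align*}
 p_k^2-p_{k-1}p_{k+1}&=(p_{k+1}-p_k)(p_k-p_{k-1})-p_k(p_{k+1}-2p_k+p_{k-1})\\
 &=\sigma^{-4}\bigl(\varphi'(y)^2-\varphi(y)\varphi''(y)+o(1)\bigr)=\sigma^{-4}\bigl(\varphi(y)^2+o(1)\bigr),
\end{align*}
which is positive for $|y|\le R$ once $m$ is large.
\end{proof}

\bigskip
\noindent{\bf The tails.}
To treat both tails at once, let $X$ be either $\gamma$ or $-\gamma$. In the second case exchange the names low and high, so that $X-B$ is still constant on each class. Put $q_k=\Prob[X=k]$, and write $\Prob_k$ and $\E_k$ for probability and expectation conditional on $X=k$. Call $k$ a \emph{peak} if
$$
 q_k>0\qquad\text{and}\qquad q_j\le q_k\quad\text{for all }j\le k+1.
$$
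Our aim is to show that $\Prob[X\le k]$ is bounded away from zero at every peak. We first show that if this probability is small, then most of it is carried by values close to $k$.

\begin{lemma}\label{lem:entropy}
If $a=\Prob[X\le k]>0$ and $T$ is a positive integer, then
$$
 \Prob[X\le k-T]\,\log(1/a)\le\frac{4ma}{T^2}.
$$
\end{lemma}

\begin{proof}
For a nonnegative random variable $Z$, let $\Ent Z=\E[Z\log Z]-\E[Z]\log\E[Z]$. Suppose that $f\ge0$ takes its values in an interval of length $c$, and let $f'$ be an independent copy of $f$. Then
$$
 \Var(f^2)=\tfrac12\E\bigl[(f-f')^2(f+f')^2\bigr]\le2c^2\,\E[f^2].
$$
The inequality $\log u\le u-1$ gives $\E[Z]\Ent Z\le\Var Z$, and so $\Ent(f^2)\le2c^2$.

Now let $f=\min\bigl(1,\max(0,k-X)/T\bigr)$, viewed as a function of the $2m$ labels. Let $c_x$ be the oscillation of $f$ when the label of the dart $x$ varies and all other labels are fixed. Entropy is subadditive for functions of independent variables \cite[Theorem 4.10]{BLM}: it is at most the sum of the expected entropies taken in one variable at a time. Hence $\Ent(f^2)\le2\sum_x\E[c_x^2]$. By Observation \ref{obs}, we have $c_x\le1/T$, and $c_x=0$ unless $X\le k$. Thus $\Ent(f^2)\le4ma/T^2$.

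On the other hand, $f$ vanishes outside an event of probability $a$. Jensen's inequality on that event gives $\Ent(f^2)\ge\E[f^2]\log(1/a)$. Since $f=1$ when $X\le k-T$, the lemma follows.
\end{proof}

In the opposite direction, the classes spread out the mass to the left of a peak.

\begin{lemma}\label{lem:flat}
Let $k$ be a peak, let $a=\Prob[X\le k]$, and let $T$ be a positive integer such that
\begin{equation}\label{eq:many}
 \Prob_k\bigl[\min(A,B)<100T^2\bigr]\le\frac1{10T}.
\end{equation}
Then $T^2\log(1/a)\le12m$.
\end{lemma}

\begin{proof}
Consider a class that contains embeddings with $X=k$. These embeddings all have the same values of $A$ and $B$, and there are $\binom{A+B}{B}$ of them. The class contains $\binom{A+B}{B+j}$ embeddings with $X=k+j$. Put $r=A/(B+1)$. Summing over these classes, we obtain for every $t\ge1$
\begin{equation}\label{eq:ratios}
 \E_k[r]\le\frac{q_{k+1}}{q_k}\le1
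 \qquad\text{and}\qquad
 \frac{q_{k-t}}{q_k}\ge\E_k\Bigl[\,\prod_{i=0}^{t-1}\frac{B-i}{A+1+i}\Bigr].
\end{equation}
Let $\mathcal G$ be the event that $\min(A,B)\ge100T^2$, and let $w=\Prob_k[\mathcal G]$. Suppose that $t\le2T$. On $\mathcal G$, each of the numbers $(B-i)/(B+1)$ and $A/(A+1+i)$ with $0\le i<t$ is at least $1-\frac1{50T}$. The product in \eqref{eq:ratios} is therefore at least
$$
 r^{-t}\Bigl(1-\frac1{50T}\Bigr)^{4T}\ge0.92\,r^{-t}.
$$
The first part of \eqref{eq:ratios} gives $\E_k[r\mid\mathcal G]\le1/w$. By Jensen's inequality and \eqref{eq:many},
$$
 \frac{q_{k-t}}{q_k}\ge0.92\,w\,\E_k[r\mid\mathcal G]^{-t}\ge0.92\,w^{2T+1}\ge0.92\cdot0.7>\frac12 .
$$
Summing over $T\le t\le2T$ gives $\Prob[X\le k-T]\ge Tq_k/2$. Since $k$ is a peak, we also have $\Prob[k-T<X\le k]\le Tq_k$. Hence $a\le3\,\Prob[X\le k-T]$, and Lemma \ref{lem:entropy} completes the proof.
\end{proof}

Unless $q_k$ is exponentially small, \eqref{eq:many} can be deduced from \eqref{eq:chernoff}. Far out in a tail, a typical embedding with $X=k$ might have no low or no high states at all. The next lemma shows that this cannot happen at a peak.

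\begin{lemma}\label{lem:pattern}
For every $\zeta\in(0,1)$ there is $c>0$ such that, when $m$ is large enough, every peak $k$ satisfies $\Prob_k[\min(A,B)<cm]\le\zeta$.
\end{lemma}

\begin{proof}
Put $\alpha=\zeta/(24sM)$ and $b_j=\alpha^{s-j}K$ for $0\le j\le s$. We may assume that $b_0\ge1$. Let $n_j$ be the number of sets $W_i$ whose state is at most $j$ moves from the low state. Then $n_0=A$ and $n_s=K=b_s$. So if $X=k$ and $A<b_0$, one of the events
$$
 \mathcal E_j=\{X=k,\ n_j\ge b_j,\ n_{j-1}<b_{j-1}\},\qquad 1\le j\le s,
$$
occurs.

Take an embedding in $\mathcal E_j$. At least $(1-\alpha)b_j\ge b_j/2$ of the sets $W_i$ are exactly $j$ moves from the low state. For each of them, we obtain a new embedding by making one move in $W_i$ towards that state. The new embedding has $|X-k|\le1$ and $n_{j-1}<b_{j-1}+1\le2b_{j-1}$. To recover the old embedding from the new one, it suffices to name one of the sets counted by $n_{j-1}$ and its former state. Thus each new embedding arises at most $2Mb_{j-1}$ times. Counting these pairs of embeddings, and using that $k$ is a peak, we find
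$$
 \tfrac12b_j\,\Prob[\mathcal E_j]\le2Mb_{j-1}\,(q_{k-1}+q_k+q_{k+1})\le6M\alpha\,b_j\,q_k .
$$
Hence $\Prob_k[\mathcal E_j]\le12M\alpha$, and so $\Prob_k[A<b_0]\le12sM\alpha=\zeta/2$. The same argument with the high state applies to $B$. Since $b_0\ge\alpha^s\varepsilon m/6$, we may take $c=\alpha^s\varepsilon/6$.
\end{proof}

\begin{lemma}\label{lem:peak}
There is $\eta>0$ such that, when $m$ is large enough, every peak $k$ satisfies $\Prob[X\le k]>\eta$.
\end{lemma}

\begin{proof}
Take $\eta=e^{-4800/\kappa}$. Suppose that $k$ is a peak with $a=\Prob[X\le k]\le\eta$, and put
$$
 \ell=\log(1/a),\qquad T=\bigl\lfloor\sqrt{12m/\ell}\,\bigr\rfloor+1 .
$$
Then $T^2\ell>12m$, so by Lemma \ref{lem:flat} we reach a contradiction once we verify \eqref{eq:many}. Note that
$$
 100T^2\le2400m/\ell+200\le\kappa m/2+200\le\kappa m .
$$

Case 1: $q_k\ge e^{-\kappa m/8}$. By \eqref{eq:chernoff}, the left side of \eqref{eq:many} is at most $2e^{-\kappa m/4}/q_k\le2e^{-\kappa m/8}$. This is less than $1/(10T)$, since $T\le\sqrt m$.

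Case 2: $q_k<e^{-\kappa m/8}$. The variable $X$ takes at most $m$ values and $k$ is a peak, so $a\le mq_k$. Thus $\ell\ge\kappa m/16$, and $T$ is at most the constant $T_0=\sqrt{192/\kappa}+1$. Apply Lemma \ref{lem:pattern} with $\zeta=1/(10T_0)$. For large $m$ we have $cm\ge100T_0^2$, and \eqref{eq:many} follows.
\end{proof}

We can now combine the centre and the tails.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta$ from Lemma \ref{lem:peak} and put $R=\eta^{-1/2}$. Let $k$ be at least the minimum genus and at most $\mu-R\sigma$. Chebyshev's inequality gives $\Prob[\gamma\le k]\le\eta$. Suppose that $p_{k+1}\le p_k$, and let $k'$ maximise $p_j$ over all $j\le k$. Then $k'$ is a peak for $X=\gamma$, and $\Prob[\gamma\le k']\le\eta$. This contradicts Lemma \ref{lem:peak}, so $p_{k+1}>p_k$. The same argument with $X=-\gamma$ shows that $p_{k-1}>p_k$ whenever $k$ is at least $\mu+R\sigma$ and at most the maximum genus.

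By Theorem \ref{thm:local}, on the interval $|k-\mu|\le(R+1)\sigma$ the numbers $p_k$ are positive and the ratios $p_{k+1}/p_k$ are strictly decreasing. For large $m$ this interval overlaps both of the ranges just treated. Hence the differences $p_{k+1}-p_k$ are first positive, then zero at most once, and then negative.
\end{proof}

\bigskip
\noindent{\bf Finding twin cycles.}
It remains to check the hypothesis of Theorem \ref{thm:main} for the classes in Theorem \ref{thm:classes}. For a graph $G'$, let $\df(G')=\sum_v\max\bigl(0,3-d_{G'}(v)\bigr)$.

\begin{lemma}\label{lem:twins}
If a simple graph $G'$ contains no twin cycle, then $|V(G')|\le9\df(G')$.
\end{lemma}

\begin{proof}
Delete all cut edges of $G'$, and let $P$ be one of the resulting components, with $t$ vertices. Suppose that $t>1$. Every block of $P$ is $2$-connected. If two blocks shared a vertex, they would contain two cycles meeting only there, so $P$ is a single block. No cycle of $P$ has a chord, and therefore $P$ is minimally $2$-connected. A minimally $2$-connected simple graph on $t\ge3$ vertices has at least $(t+4)/3$ vertices of degree two \cite{Dirac,Mader}. Thus $\df(P)\ge2+t/9$, and this also holds when $t=1$. There are fewer cut edges than components $P$, and restoring each of them lowers $\df$ by at most two. Summing over $P$ proves the lemma.
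\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Each class consists of graphs with $O(n)$ edges, so $\beta=O(n)$. Also, $\beta$ is at least the number of disjoint cycles. By Theorem \ref{thm:main}, it therefore suffices to find $\Omega(n)$ disjoint twin cycles when $n$ is large.

In a triangulation with more than three vertices, every edge is a chord of a $4$-cycle. In a connected Cartesian product with more than four vertices, as in (c), every vertex lies on a $6$-cycle with a chord. Since the degrees are bounded, a greedy selection proves (c).

The classes in (a) and (b) each exclude some minor $K_h$. By Alon, Seymour and Thomas \cite{AST}, an $n$-vertex graph with no $K_h$ minor has a set of at most $h^{3/2}\sqrt n$ vertices whose removal leaves components of order at most $2n/3$. Applying this recursively gives the following standard consequence. For every $\delta>0$ there is $r=r(\delta,h)$ such that $G$ has a set $Z$ of at most $\delta n$ vertices for which every component of $G'=G-Z$ has at most $r$ vertices.

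In case (a) we have $\df(G')\le\Delta|Z|$. In case (b), a vertex of $G'$ with $j$ neighbours in $Z$ contributes at most $\max(0,j-2)$ to $\df(G')$. Let $Z'$ be the set of vertices of $G'$ with $j\ge3$. The bipartite graph between $Z$ and $Z'$ is simple and can be drawn in $\Sigma$, so by Euler's formula it has at most $2|Z|+2|Z'|+O(1)$ edges. Hence $\df(G')\le2|Z|+O(1)$.

In both cases we can fix $\delta\le1/4$ so that $\df(G')\le n/36$ for all large $n$. By Lemma \ref{lem:twins}, the components of $G'$ without a twin cycle have at most $n/4$ vertices in total. The other components cover at least $n/2$ vertices, so there are at least $n/(2r)$ of them. Taking one twin cycle from each completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN}
M.~Aizenman, H.~Kesten, and C.~M. Newman.
Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation.
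{\em Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for nonplanar graphs.
{\em J. Amer. Math. Soc.}, 3:801--808, 1990.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
{\em Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{multistars}
J.~Campion~Loth, K.~Halasz, T.~Masa{\v{r}}{\'\i}k, B.~Mohar, and R.~{\v{S}}{\'a}mal.
Random 2-cell embeddings of multistars.
{\em Proc. Amer. Math. Soc.}, 2022. arXiv:2103.05036.

\bibitem{SODA}
J.~Campion~Loth, K.~Halasz, T.~Masa{\v{r}}{\'\i}k, B.~Mohar, and R.~{\v{S}}{\'a}mal.
Random embeddings of graphs: the expected number of faces in most graphs is logarithmic.
In {\em Proc. SODA}, 2024. arXiv:2211.01032.

\bibitem{CM}
J.~Campion~Loth and B.~Mohar.
Expected number of faces in a random embedding of any graph is at most linear.
{\em Combin. Probab. Comput.}, 2023. arXiv:2202.07746.

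\bibitem{Dirac}
G.~A. Dirac.
Minimally 2-connected graphs.
{\em J. Reine Angew. Math.}, 228:204--216, 1967.

\bibitem{FGS}
M.~L. Furst, J.~L. Gross, and R.~Statman.
Genus distributions for two classes of graphs.
{\em J. Combin. Theory Ser. B}, 46:22--36, 1989.

\bibitem{GF}
J.~L. Gross and M.~L. Furst.
Hierarchy for imbedding-distribution invariants of a graph.
{\em J. Graph Theory}, 11:205--220, 1987.

\bibitem{GMTW}
J.~L. Gross, T.~Mansour, T.~W. Tucker, and D.~G.~L. Wang.
Log-concavity of combinations of sequences and applications to genus distributions.
{\em SIAM J. Discrete Math.}, 29:1002--1029, 2015.

\bibitem{GRT}
J.~L. Gross, D.~P. Robbins, and T.~W. Tucker.
Genus distributions for bouquets of circles.
{\em J. Combin. Theory Ser. B}, 47:292--306, 1989.

\bibitem{Janson}
S.~Janson.
Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs.
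{\em Ann. Probab.}, 16:305--312, 1988.

\bibitem{Kesten}
H.~Kesten.
On the number of self-avoiding walks.
{\em J. Math. Phys.}, 4:960--969, 1963.

\bibitem{Mader}
W.~Mader.
Zur Struktur minimal $n$-fach zusammenh\"angender Graphen.
{\em Abh. Math. Sem. Univ. Hamburg}, 49:49--69, 1979.

\bibitem{McDonald}
D.~McDonald.
On local limit theorem for integer-valued random variables.
{\em Theory Probab. Appl.}, 24:613--619, 1979.

\bibitem{Mohar}
B.~Mohar.
Strong log-convexity of genus sequences.
arXiv:2405.10854, 2024.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
{\em Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{PP}
M.~D. Penrose and Y.~Peres.
Local central limit theorems in stochastic geometry.
{\em Electron. J. Probab.}, 16:2509--2544, 2011.

\bibitem{StahlLinear}
S.~Stahl.
Permutation-partition pairs III: embedding distributions of linear families of graphs.
{\em J. Combin. Theory Ser. B}, 52:191--218, 1991.

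\bibitem{StahlBound}
S.~Stahl.
An upper bound for the average number of regions.
{\em J. Combin. Theory Ser. B}, 52:219--221, 1991.

\bibitem{Ulrigg}
A.~Ulrigg.
On the genus polynomial of cubic graphs.
arXiv:2607.25410, 2026.

\bibitem{ZPC}
J.~Zhang, X.~Peng, and Y.~Chen.
Limits for embedding distributions.
{\em Adv. in Appl. Math.}, 127:102175, 2021.

\end{thebibliography}

\end{document}
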